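\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand*{\N}{\mathbb N}
\newcommand*{\R}{\mathbb R}
\newcommand*{\bP}{\mathbb P}
\newcommand*{\bE}{\mathbb E}
\newcommand*{\cS}{\mathcal S}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cW}{\mathcal W}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Law}{\operatorname{Law}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\osc}{\operatorname{osc}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\title{A functional limit theorem for irregular SDEs in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
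\maketitle

\begin{abstract}
Let $M$ be a strong Markov solution of the SDE $dM_t=\eta(M_t)\,dW_t$ in $\R^d$, where $\eta$ is bounded, uniformly nondegenerate and merely measurable. Uniqueness in law, which can fail for $d\ge3$, is not assumed. We construct matrix-valued scale factors $a_N$ such that the random walks $Y^N_{k+1}=Y^N_k+a_N(Y^N_k)X_{k+1}$ converge in distribution to $M$. If the i.i.d.\ increments $X_k$ have a moment of order larger than two, then the convergence holds in the Wasserstein distance on path space at a polynomial rate, which depends on $\eta$ only through the dimension and the ellipticity constant. The scale factors come from averaging $\eta\eta^\top$ against the invariant measure of $M$. As consequences, the strong Markov solutions are in bijection with the normalized positive solutions of the stationary Kolmogorov equation, each of them is a limit of diffusions with smooth coefficients, and Stone's convergence theorem extends to uniformly elliptic martingale diffusions in $\R^d$.
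\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{r@{ : }p{10cm}}
{\it 2020 MSC} & 60F17, 60J60, 65C30, 35J15.\\
{\it Keywords} & stochastic differential equations, measurable diffusion coefficient, scaled random walk, speed measure, Markov selection, rate of convergence.
\end{tabular}
\end{center}

%==========
\section*{Introduction}

Let $X_1,X_2,\ldots$ be independent random vectors in $\R^d$ with a common law $\mu$ that has mean zero and identity covariance matrix. Given a \emph{scale factor} $a_N\colon\R^d\to\R^{d\times d}$ and a point $x\in\R^d$, define
\begin{equation}\label{walk}
Y^N_0=x,\qquad Y^N_{k+1}=Y^N_k+a_N(Y^N_k)X_{k+1},\quad k\ge0,
\end{equation}
and interpolate linearly between integer times. We want to choose $a_N$ so that $(Y^N_{Nt})_{t\ge0}$ approximates a given solution of
\begin{equation}\label{sde}
dM_t=\eta(M_t)\,dW_t,\qquad M_0=x.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $\eta\colon\R^d\to\R^{d\times d}$ is a Borel function such that $c=\eta\eta^\top$ is bounded and uniformly positive definite.

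For Lipschitz $\eta$ the Euler scheme $a_N=\eta/\sqrt N$ achieves this. For irregular $\eta$ and $d=1$ the problem was solved by Ankirchner, Kruse and Urusov \cite{AKU17}. They compute $a_N$ from the speed measure $2\eta^{-2}(y)\,dy$ and embed the random walk into $M$ with stopping times. The method was later extended to general one-dimensional diffusions, where it gives every Wasserstein rate below $1/4$ on path space \cite{AKU21}; see also \cite{ALV}.

In this paper we solve the problem for $d\ge2$, where two new difficulties appear. First, the embedding is no longer available. The law of $M$, stopped before it leaves a ball, must reproduce the initial value of every harmonic function of $M$. For $d=1$ these functions are affine, but for $d\ge2$ they impose infinitely many conditions on the matrix $a_N(y)$. Second, for $d\ge3$ the coefficient does not determine the process: Nadirashvili \cite{Nad} showed that uniqueness in law can fail for \eqref{sde} (see also \cite{Saf}). Strong Markov solutions always exist \cite{Kr73}, but there may be many. Compactness arguments as in \cite{KL,Yan} identify the limit points of an approximation as solutions. They do not tell which solutions are reached, and they give no rate. The rates known to us for $d\ge2$ require some regularity of $\eta$, such as H\"older continuity (see e.g.\ \cite{KM}).

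We show that \emph{every} strong Markov solution $M$ is a limit of scaled random walks. Such a solution has an invariant Radon measure $m$, unique up to a factor, which we call its \emph{speed measure}. With a mollifier $\rho_\eps$ and a suitable sequence $\eps_N\to0$ we set
\begin{equation}\label{intro sf}
c_\eps=\frac{\rho_\eps*(c\,m)}{\rho_\eps*m},\qquad a_N=\Big(\frac{c_{\eps_N}}N\Big)^{1/2}.
\end{equation}
Then $(Y^N_{Nt})$ converges in distribution to $M$ for every $\mu$. If $\mu$ has a moment of order larger than two, then
\[
\cW_2\big(\Law(Y^N_{Nt};\,t\in[0,1]),\ \Law(M_t;\,t\in[0,1])\big)\le CN^{-\alpha},
\]
where $C$ and $\alpha>0$ depend only on $d$, the ellipticity constant and $\mu$ (Theorem~\ref{main} and Corollary~\ref{flt}). The exponent is not explicit, and we make no claim about its optimal value. The measure $m$ is known in closed form only in special cases.

The estimate also yields multidimensional versions of two basic facts about one-dimensional diffusions in natural scale. The first is that the speed measure determines the process. For a given $c$, the strong Markov solutions correspond one-to-one to the normalized positive solutions of $\sum_{i,j}\partial_i\partial_j(c_{ij}m)=0$ (Theorem~\ref{bijection}). The second is Stone's theorem \cite{Stone}: a sequence of such diffusions converges if and only if the measures $m$ and $cm$ converge vaguely (Theorem~\ref{stone}). Averaging $c$ against an invariant measure is classical in homogenization \cite{PV}, and limits of nondivergence operators were studied under a Cordes type condition in \cite{ZS}. We need neither stationarity nor a restriction on the ellipticity constant. Finally, Jensen \cite{Jen} proved that each single viscosity solution of a Dirichlet problem with measurable coefficients is a limit of solutions of smooth problems. For a strong Markov solution, the one family $(c_\eps)$ approximates the whole process (Corollary~\ref{good}).

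The idea of the proof is as follows. The mollification in \eqref{intro sf} is the one used for superposition principles (see e.g.\ \cite{Fig}), and as in \cite{DL} the error it causes is a commutator. This commutator pairs the Hessian of a solution $u$ of the smoothed equation with the oscillation, at scale $\eps$, of the $m$-density of an occupation measure of $M$. Because $m$ is invariant, the oscillation is of order $\eps$ in $L^2(m)$. An energy estimate bounds the Hessian by $\eps^{-1}$, which just fails to give convergence. The main step is to gain a power of $\eps$. To this end we bound the oscillation of $u$ by the weighted $L^1$ mean of its gradient (Lemma~\ref{poincare}). This gives a weighted $L^q$ bound for $\nabla u$ with $q>2$, which we interpolate with Lin's estimate for the Hessian \cite{Lin}. The weight is essential: by a recent result of Le, Sun and Tran \cite{LST}, there is not even an unweighted $L^1$ bound for the gradient when $d=3$.

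Section~\ref{sec speed} constructs the speed measure. Section~\ref{sec aver} compares the resolvents for $c$ and $c_\eps$. Section~\ref{sec conv} contains the functional limit theorem, and Section~\ref{sec class} its consequences and some examples. The Appendix states the analytic results that we quote.

%==========
\section{Markov solutions and speed measures}\label{sec speed}

Let $d\ge2$ and $\Lambda\ge1$. Let $\cS_\Lambda$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Our only assumption on $\eta$ is that $c=\eta\eta^\top$ is a Borel function with values in $\cS_\Lambda$. We write $A:B=\tr(AB)$ and $L\varphi=\frac12c:\nabla^2\varphi$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$. Unless stated otherwise, all constants and exponents depend only on $d$ and $\Lambda$. The value of $C$ may change from line to line.

\begin{defi}
A \emph{Markov solution} for $c$ is a Borel family $(\bP_x)_{x\in\R^d}$ of probability measures on $C(\R_+,\R^d)$ such that the coordinate process $M$ is a time-homogeneous strong Markov process and, under $\bP_x$, is a martingale with $M_0=x$ and $\langle M\rangle_t=\int_0^tc(M_s)\,ds$.
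\end{defi}

Thus $\bP_x$ is the law of a weak solution of \eqref{sde}. Fix a Markov solution, let $(P_t)$ be its semigroup and let $U_\lambda=\lambda\int_0^\infty e^{-\lambda t}P_t\,dt$. Translations and the Brownian scaling $M\mapsto\sqrt\lambda M_{\cdot/\lambda}$ lead to Markov solutions with the same $\Lambda$. The exponential martingale inequality gives
\begin{equation}\label{tail}
\bP_x\Big(\sup_{s\le t}|M_s-x|\ge R\Big)\le2d\exp\Big(-\frac{R^2}{2d\Lambda t}\Big).
\end{equation}

Call a bounded Borel function $w$ on $\R\times\R^d$ \emph{caloric} in an open set $O$ if $w(t,x)=\bE_x[w(t+\tau,M_\tau)]$ whenever $(t,x)\in O$ and $\tau$ is a bounded stopping time not exceeding the exit time of $(t+s,M_s)_{s\ge0}$ from $O$. The Harnack inequality and the H\"older estimate of Krylov and Safonov \cite{KS} hold for every Markov solution; see \cite{Kr21}. The former states that if $w\ge0$ is caloric in $(t-r^2,t+2r^2)\times B_{2r}(x)$, then
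\begin{equation}\label{harnack}
w(t+r^2,y)\le Cw(t,x),\qquad|y-x|\le r.
\end{equation}
The latter provides $\beta\in(0,1)$ with $|P_tf(x)-P_tf(y)|\le C(|x-y|/\sqrt t)^\beta\|f\|_\infty$ for bounded Borel $f$. Hence
\begin{equation}\label{holder}
|U_\lambda f(x)-U_\lambda f(y)|\le C\big(\sqrt\lambda\,|x-y|\big)^\beta\|f\|_\infty.
\end{equation}
Iterating \eqref{harnack} along a segment in space-time, we get for $f\ge0$ and $0<s<t$
\begin{equation}\label{chain}
P_sf(y)\le\exp\Big(C\frac ts+C\frac{|x-y|^2}{t-s}\Big)P_tf(x).
\end{equation}

A Radon measure $m\ge0$ is \emph{invariant} if $mP_t=m$ for all $t\ge0$. In this case, integrating $P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds$ gives the stationary Kolmogorov equation
\begin{equation}\label{adj}
\int c:\nabla^2\varphi\,dm=0\qquad\text{for all }\varphi\in C^2_c(\R^d).
\end{equation}

\begin{theo}\label{speed}
Every Markov solution has exactly one invariant Radon measure $m$ with $m(B_1)=1$.
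\end{theo}

We call $m$ the \emph{speed measure}. For smooth coefficients, this theorem and the next two lemmas are contained in \cite{Bau,FS,Esc}. We give proofs because we do not yet know that a Markov solution can be approximated by smooth diffusions.

\begin{lemma}\label{doubling}
There is $K\ge1$ such that every Radon measure $m\ge0$ solving \eqref{adj} satisfies $m(B_R(x))\le C(R/r)^Km(B_r(x))$ for all $x$ and $0<r\le R$.
\end{lemma}

\begin{proof}
For $\varphi(y)=(1-|y|^2)_+^3$ we have
\[
c:\nabla^2\varphi=6(1-|y|^2)_+\big(4\,y\cdot cy-(1-|y|^2)\tr c\big).
\]
This function is bounded. For $\theta<1$ close to $1$ and $\theta'=(1+\theta)/2$, it is nonnegative outside $B_\theta$ and at least $1/C$ on $B_{\theta'}\setminus B_\theta$. So \eqref{adj} gives $m(B_{\theta'})\le Cm(B_\theta)$. The same holds after any translation and dilation, and the claim follows by iteration.
\end{proof}

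\begin{lemma}\label{kernel}
Let $m\ne0$ be invariant and let $B$ be a ball of radius $r$. For all $x\in B$ and Borel sets $E\subset B$,
\[
\frac1C\,\frac{m(E)}{m(B)}\le P_{2r^2}(x,E)\le C\,\frac{m(E)}{m(B)}.
\]
\end{lemma}

\begin{proof}
We may assume $B=B_1$. By \eqref{chain},
$m(E)\ge\int_BP_3(y,E)\,m(dy)\ge m(B)P_2(x,E)/C$, which is the upper bound.

Let $w(t,y)=P_{-t}(y,E)$ for $t\le0$ and $w(t,y)=0$ for $t>0$. Since $w(0,\cdot)$ vanishes outside $B_1$, the strong Markov property shows that $w$ is caloric in $\R\times(\R^d\setminus\bar B_1)$. Let $|y|=2$ and $t\in[-1,0]$. Six applications of \eqref{harnack} with $r^2=(t+\frac32)/6$ give $w(t,y)\le Cw(-\frac32,y)$. Together with \eqref{chain} this yields
\[
w\le CP_2(x,E)\quad\text{on }\big(\{-1\}\times\bar B_2\big)\cup\big([-1,0]\times\partial B_2\big).
\]
We stop $M$ when it first meets $\bar B_2$ and use \eqref{tail}. It follows that
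\[
P_1(y,E)\le Ce^{-|y|^2/C}P_2(x,E),\qquad y\in\R^d.
\]
Integration against $m$ and Lemma~\ref{doubling} give $m(E)\le Cm(B_1)P_2(x,E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{speed}]
\emph{Existence.} By \eqref{tail} and \eqref{chain} there is $C_1$ with $P_1(y,B_1)\ge e^{-C_1(1+|y|^2)}$. In particular $g(t)=P_t(0,B_1)$ is positive for $t\ge1$. For $T\ge3$ and $t\in[T,2T+1]$, \eqref{chain} gives
\[
\int e^{-C_1|y|^2}P_t(0,dy)\le Cg(t+1)\le Cg(3T),\qquad g(t)\ge g(T/2)/C.
\]
Since $g$ is bounded, there are $T_n\to\infty$ with $g(3T_n)\le2g(T_n/2)$. The measures
\[
m_n=\frac1{T_n\,g(3T_n)}\int_{T_n}^{2T_n}P_t(0,\cdot)\,dt
\]
satisfy $m_n(B_1)\ge1/C$ and $\int e^{-C_1|y|^2}m_n(dy)\le C$. Moreover, $\int(P_s\varphi-\varphi)\,dm_n=O(1/T_n)$ for $s\le1$ and $\varphi\in C_c(\R^d)$. Let $m\ne0$ be a vague limit point. If $s<1/(2d\Lambda C_1)$, then $P_s\varphi$ is continuous and $o(e^{-C_1|y|^2})$ at infinity by \eqref{tail}. Hence $mP_s=m$ for these $s$, and then for all $s$. By Lemma~\ref{doubling} we have $m(B_1)>0$, so $m$ can be normalized.

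\emph{Uniqueness.} Let $m,m'$ be nonzero and invariant. By Lemma~\ref{kernel}, the restrictions of $m/m(B_r)$ and $m'/m'(B_r)$ to $B_r$ are comparable, uniformly in $r$. Evaluating them on $B_1$, we see that $m'(B_r)/m(B_r)$ is bounded away from zero for $r\ge1$. So $m'$ dominates a positive multiple of $m$. Let $s$ be the largest number with $m'\ge sm$. The measure $m'-sm$ is invariant and dominates no positive multiple of $m$. Therefore it vanishes.
\end{proof}

%==========
\section{Averaging the diffusion coefficient}\label{sec aver}

Fix a smooth radial probability density $\rho$ that is positive on $B_1$ and zero elsewhere, and put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. For a nonzero Radon measure $m\ge0$ solving \eqref{adj}, define
\begin{equation}\label{ceps}
m_\eps(z)=\int\rho_\eps(z-y)\,m(dy),\qquad
c_\eps(z)=\frac1{m_\eps(z)}\int\rho_\eps(z-y)c(y)\,m(dy).
\end{equation}
We also write $m_\eps$ for the measure $m_\eps(z)\,dz$. The function $c_\eps$ takes values in $\cS_\Lambda$ and does not depend on the normalization of $m$. By Lemma~\ref{doubling}, $m_\eps(z)$ is comparable to $\eps^{-d}m(B_\eps(z))$. Therefore $|\nabla^kc_\eps|\le C_k\eps^{-k}$ for all $k$. Testing \eqref{adj} with $\rho_\eps*\varphi$ shows that the pair $(c_\eps,m_\eps)$ solves \eqref{adj} as well.

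The unique Markov solution for $c_\eps$ is denoted by $(\bP^\eps_x)$, with semigroup $P_t^\eps$ and resolvents $U^\eps_\lambda$. Let $\mathrm{BL}$ be the set of $1$-Lipschitz functions $f\colon\R^d\to[-1,1]$. For the rest of this section and in Section~\ref{sec conv}, $m$ is the speed measure of our fixed Markov solution.

\begin{theo}\label{resolvent}
There is $\alpha_0\in(0,1]$ such that, for all $f\in\mathrm{BL}$, $\lambda\ge1$ and $\eps\in(0,\lambda^{-1/2}]$,
\[
\|U_\lambda f-U^\eps_\lambda f\|_\infty\le C\big(\eps\sqrt\lambda\big)^{\alpha_0}.
\]
\end{theo}

The proof needs one estimate for $M$ and one for the smoothed equation.

\subsection{Occupation densities}

\begin{lemma}\label{density}
Let $\nu$ be a probability measure with $\nu\le Hm$ for some $H<\infty$. Then $\nu U_1=vm$ with $0\le v\le H$. For $\eps\le1$, the function $\bar v=\rho_\eps*(vm)/m_\eps$ satisfies
\[
\iint\rho_\eps(z-x)\big(v(x)-\bar v(z)\big)^2\,m(dx)\,dz\le CH\eps^2.
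\]
\end{lemma}

\begin{proof}
Let $t=2\eps^2$. By invariance, $\nu U_1$ and $\nu U_1P_t$ have $m$-densities $v$ and $w$ with values in $[0,H]$. Both have integral one, and $w\le e^tv$ because $U_1P_t\le e^tU_1$. Using $mP_t=m$ and $(vm)P_t=wm$, we find
\begin{align*}
\iint\big(v(x)-w(y)\big)^2P_t(x,dy)\,m(dx)&=\int(v^2-w^2)\,dm\le2H\int(v-w)_+\,dm\\
&=2H\int(w-v)_+\,dm\le2H(e^t-1).
\end{align*}
Fix $z$ and let $B=B_\eps(z)$. The number $\bar v(z)$ is the mean of $v$ with respect to $\rho_\eps(z-\cdot)m$. Replacing it by another constant can only increase the quadratic deviation. We replace it by $w(y)$, average over $y\in B$ and apply Lemma~\ref{kernel}:
\begin{align*}
\int\rho_\eps(z-x)\big(v(x)-\bar v(z)\big)^2m(dx)
&\le\int\rho_\eps(z-x)\int_B\big(v(x)-w(y)\big)^2\frac{m(dy)}{m(B)}\,m(dx)\\
&\le C\int\rho_\eps(z-x)\int\big(v(x)-w(y)\big)^2P_t(x,dy)\,m(dx).
\end{align*}
It remains to integrate over $z$.
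\end{proof}

\subsection{Derivatives of the smoothed resolvent}

Let $b\colon\R^d\to\cS_\Lambda$ and $n\colon\R^d\to(0,\infty)$ be smooth functions such that $(b,n)$ solves \eqref{adj}. For a ball $B$ we write
\[
(h)_B=\frac1{n(B)}\int_Bh\,n\,dx,\qquad n(B)=\int_Bn\,dx.
\]
The next lemma is a Poincar\'e inequality for solutions. Quadratic gradient integrals with such weights were studied in \cite{EK}; for us it is crucial to have an exponent smaller than two. We use the method of touching by paraboloids (cf.\ \cite{Sav}).

\begin{lemma}\label{poincare}
For all $w\in C^2(\R^d)$, $x_0\in\R^d$ and $r>0$,
\[
\osc_{B_r(x_0)}w\le Cr\,(|\nabla w|)_{B_{6r}(x_0)}+Cr^2\|b:\nabla^2w\|_\infty.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that for every $\theta>0$ there is $\delta=\delta(\theta,d,\Lambda)>0$ such that
\begin{equation}\label{step1}
\osc_{B_3}w\le1,\quad\|b:\nabla^2w\|_\infty\le1,\quad(|\nabla w|)_{B_3}\le\delta
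\quad\Longrightarrow\quad\osc_{B_1}w\le\theta.
\end{equation}
Consider a sequence $(b_k,n_k,w_k)$ that satisfies the three conditions with $\delta_k\to0$. It suffices to prove $\osc_{B_1}w_k\to0$. By Proposition~\ref{app ainf}, $\nabla w_k\to0$ in Lebesgue measure on $B_3$. For $y\in\bar B_1$ let
\[
\hat w_k(y)=\min_{x\in\bar B_3}\big(w_k(x)+|x-y|^2\big).
\]
These functions are Lipschitz, uniformly in $k$. Let $\Gamma_k$ be the compact set of points that are minimizers for some $y\in\bar B_1$. A minimizer $x$ for $y$ satisfies $|x-y|\le1$. It is thus an interior point, and
\[
y=\Phi_k(x):=x+\tfrac12\nabla w_k(x),\qquad|\nabla w_k(x)|\le2,\qquad\nabla^2w_k(x)\ge-2I.
\]
The last inequality and $b_k:\nabla^2w_k\le1$ imply $|\nabla^2w_k|\le C$ on $\Gamma_k$. If $\hat w_k$ is differentiable at $y\in B_1$, then $\nabla\hat w_k(y)=2(y-x)=\nabla w_k(x)$. By the area formula,
\[
\int_{B_1}|\nabla\hat w_k|\,dy\le\int_{\Gamma_k}|\nabla w_k|\,|\det\nabla\Phi_k|\,dx
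\le C\int_{B_3}\big(2\wedge|\nabla w_k|\big)\,dx\to0.
\]
Because of the uniform Lipschitz bound, this gives $\osc_{B_1}\hat w_k\to0$. By Proposition~\ref{app reg}~(i) the $w_k$ are uniformly H\"older continuous on $\bar B_2$. So, for almost every $y\in B_1$ and the corresponding minimizer $x$,
\[
0\le w_k(y)-\hat w_k(y)\le w_k(y)-w_k(x)\le C|\nabla\hat w_k(y)|^\kappa.
\]
The equicontinuous functions $w_k-\hat w_k$ therefore tend to zero in measure, hence uniformly on $B_1$. This proves \eqref{step1}.

\emph{Step 2.} By scaling and homogeneity, \eqref{step1} gives for every ball $B_s(x)$
\begin{equation}\label{step2}
\osc_{B_s(x)}w\le\theta\Big(\osc_{B_{3s}(x)}w+s^2\|b:\nabla^2w\|_\infty+\frac s\delta\,(|\nabla w|)_{B_{3s}(x)}\Big).
\end{equation}
Let $B=B_{6r}(x_0)$ and $J=r(|\nabla w|)_B+r^2\|b:\nabla^2w\|_\infty$. Call $B_s(x)$ admissible if $B_{6s}(x)\subset B$. Let $Q<\infty$ be the supremum of $(s/r)^K\osc_{B_s(x)}w$ over all admissible balls.

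If $B_s(x)$ is admissible, then Lemma~\ref{doubling} gives $(|\nabla w|)_{B_{3s}(x)}\le C(r/s)^K(|\nabla w|)_B$. Moreover, any segment in $B_{3s}(x)$ splits into six pieces, each contained in an admissible ball of radius $s/2$. Hence $\osc_{B_{3s}(x)}w\le6(2r/s)^KQ$. Now \eqref{step2} yields
\[
Q\le6\cdot2^K\theta\,Q+C\theta(1+\delta^{-1})J.
\]
With $\theta=2^{-K}/12$ we obtain $Q\le CJ$. Since $B_r(x_0)$ is admissible, the proof is complete.
\end{proof}

\begin{lemma}\label{hessian}
There is $\alpha_1\in(0,1]$ with the following property. For $f\in\mathrm{BL}$ and $\eps\le1$, the function $u=U^\eps_1f$ satisfies
\begin{equation}\label{schauder}
|\nabla^2u|\le\frac C{\eps^2},\qquad
|\nabla^2u(x)-\nabla^2u(y)|\le\frac C{\eps^2}\Big(1\wedge\frac{|x-y|}\eps\Big)^{1/2},
\end{equation}
and, for every ball $B$ of radius at least one,
\begin{equation}\label{gain}
\eps^2\int_B|\nabla^2u|^2\,m_\eps\,dx\le C\eps^{2\alpha_1}m_\eps(B).
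\end{equation}
\end{lemma}

\begin{proof}
Take $(b,n)=(c_\eps,m_\eps)$. The function $u$ is a classical solution of $u-\frac12b:\nabla^2u=f$, so $|u|\le1$ and $|b:\nabla^2u|\le4$. Rescale $B_\eps(x)$ to the unit ball. The coefficient then has Lipschitz constant at most $C$, and the interior Schauder estimate \cite[Theorem~6.2]{GT}, applied to $u-u(x)$, gives
\begin{equation}\label{local schauder}
\eps^2|\nabla^2u(x)|+\eps^{5/2}[\nabla^2u]_{C^{1/2}(B_{\eps/2}(x))}\le C\big(\osc_{B_\eps(x)}u+\eps^2\big).
\end{equation}
This proves \eqref{schauder}.

Let $w=u-u(x)$, and let $\chi$ be a standard cutoff function for $B_r(x)\subset B_{2r}(x)$. By \eqref{adj}, the function
\[
b:\nabla^2(\chi^2w^2)=2\chi^2\,\nabla w\cdot b\nabla w+2\chi^2w\;b:\nabla^2w+8\chi w\,\nabla\chi\cdot b\nabla w+w^2\,b:\nabla^2(\chi^2)
\]
has integral zero against $n$. Young's inequality and Lemma~\ref{doubling} lead to
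\begin{equation}\label{cacc}
(|\nabla u|^2)_{B_r(x)}\le Cr^{-2}\big(\osc_{B_{2r}(x)}u\big)^2+Cr^2.
\end{equation}
Put $h=1+|\nabla u|$. By \eqref{cacc} with $r=1$ and a covering by unit balls, $(h^2)_B\le C$ for all balls of radius at least one. We claim that
\[
(h^2)_{B_r(x)}^{1/2}\le C\,(h)_{B_{12r}(x)}\qquad\text{for all }x\text{ and }r>0.
\]
For $r\ge1$ this holds since $h\ge1$. For $r\le1$ it follows from \eqref{cacc} and Lemma~\ref{poincare}. Gehring's lemma (Proposition~\ref{app gehring}) now provides $q>2$ such that $(h^q)_B\le C$ for all balls of radius at least one.

By \eqref{local schauder} and Lemma~\ref{poincare} we have $\eps|\nabla^2u(x)|\le C(h)_{B_{6\eps}(x)}$. Let $B=B_R(x_0)$ with $R\ge1$. Jensen's inequality, Fubini's theorem and Lemma~\ref{doubling} give
\begin{equation}\label{Lq}
\int_B\big(\eps|\nabla^2u|\big)^q\,n\,dx\le C\int_{B_{7R}(x_0)}h^q\,n\,dx\le Cn(B).
\end{equation}
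Let $E=\{x\in B:|\nabla^2u(x)|>\eps^{-1/2}\}$. Proposition~\ref{app reg}~(ii), applied on unit balls covering $B$, shows that $|E|\le C\eps^{\kappa/2}|B|$. Hence $n(E)\le C\eps^{\kappa^2/2}n(B)$ by Proposition~\ref{app ainf}. We split the integral into $B\setminus E$ and $E$, and use H\"older's inequality and \eqref{Lq} on $E$:
\[
\eps^2\int_B|\nabla^2u|^2\,n\,dx\le\Big(\eps+C\eps^{\frac{\kappa^2}2(1-\frac2q)}\Big)n(B).\qedhere
\]
\end{proof}

\subsection{The commutator}

\begin{proof}[Proof of Theorem~\ref{resolvent}]
Brownian scaling turns $(\lambda,\eps,f)$ into $(1,\eps\sqrt\lambda,f(\cdot/\sqrt\lambda))$, so we may assume $\lambda=1$. Let $u=U^\eps_1f$, and fix $x_0\in\R^d$, $\delta\in[\eps,1]$ and $R\ge4$. Let $\nu$ be the normalized restriction of $m$ to $B_\delta(x_0)$. Then Lemma~\ref{density} applies with $H=1/m(B_\delta(x_0))$. Write $G=\nu U_1=vm$. We have
\[
\rho_\eps*G=\bar v\,m_\eps,\qquad\rho_\eps*(cG)=c_\eps\,\bar v\,m_\eps+F,
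\]
where
\[
F(z)=\int\rho_\eps(z-x)\,c(x)\big(v(x)-\bar v(z)\big)\,m(dx).
\]
The function $\tilde u=\rho_\eps*u$ is smooth with bounded derivatives. It\^o's formula for $e^{-t}\tilde u(M_t)$ gives $\tilde u=U_1(\tilde u-L\tilde u)$. We integrate against $\nu$ and move the convolution onto the measures:
\begin{align}
\int\tilde u\,d\nu
&=\int\Big(u-\frac12c_\eps:\nabla^2u\Big)\bar v\,m_\eps\,dz-\frac12\int F:\nabla^2u\,dz\notag\\
&=\int\rho_\eps*f\,dG-\frac12\int F:\nabla^2u\,dz.\label{comm}
\end{align}
Estimate \eqref{holder} holds for both $U_1$ and $U^\eps_1$, and $|\rho_\eps*f-f|\le\eps$. So the left-hand side of \eqref{comm} is within $C\delta^\beta$ of $u(x_0)$, and $\int\rho_\eps*f\,dG$ is within $C\delta^\beta$ of $U_1f(x_0)$.

The Cauchy--Schwarz inequality and Lemma~\ref{density} give $\int|F|^2m_\eps^{-1}\,dz\le CH\eps^2$. With \eqref{gain} and Lemma~\ref{doubling} we obtain
\[
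\int_{B_R(x_0)}|F|\,|\nabla^2u|\,dz\le C\eps^{\alpha_1}\Big(\frac{m_\eps(B_R(x_0))}{m(B_\delta(x_0))}\Big)^{1/2}\le C\eps^{\alpha_1}\Big(\frac R\delta\Big)^{K/2}.
\]
Outside $B_R(x_0)$ we use $|F|\le C\rho_\eps*G$ and \eqref{schauder}. By \eqref{tail}, this part of the integral is at most
$C\eps^{-2}G(\R^d\setminus B_{R-1}(x_0))\le C\eps^{-2}e^{-R/C}$. Altogether,
\[
|u(x_0)-U_1f(x_0)|\le C\Big(\delta^\beta+\eps^{\alpha_1}(R/\delta)^{K/2}+\eps^{-2}e^{-R/C}\Big).
\]
The choice $\delta=\eps^{\alpha_1/(2K)}$ and $R=4/\delta$ proves the theorem with $\alpha_0=\alpha_1\beta/(2K)$.
\end{proof}

%==========
\section{Weak convergence}\label{sec conv}

Let $\|\cdot\|$ be the sup norm on $C([0,1],\R^d)$. For two laws on this space put
\[
\cD(\bP,\bP')=\inf\bE\big[1\wedge\|Z-Z'\|\big],\qquad
\cW_2(\bP,\bP')=\inf\big(\bE\|Z-Z'\|^2\big)^{1/2},
\]
where the infima run over all couplings $Z\sim\bP$, $Z'\sim\bP'$. The metric $\cD$ is complete and metrizes weak convergence. Laws on $C(\R_+,\R^d)$ are restricted to $[0,1]$ when they appear in these distances. We write $\mathbb Q^N_x$ for the law of $(Y^N_{Nt})_{t\ge0}$, and we set
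\[
\omega_N(\eps)=\frac1{\eps^2}\int|z|^2\Big(1\wedge\frac{|z|}{\eps\sqrt N}\Big)^{1/2}\mu(dz).
\]
For fixed $\eps$ we have $\omega_N(\eps)\to0$ as $N\to\infty$. The following theorem is our main result.

\begin{theo}\label{main}
There are $\alpha>0$ and $C<\infty$, depending only on $d$ and $\Lambda$, such that the following holds. Let $(\bP_x)$ be a Markov solution for $c$, and define $c_\eps$ by \eqref{ceps} from its speed measure. Let $N\in\N$ and $\eps\in(0,1]$, and let $a_N$ be a Borel scale factor with
\[
\big|Na_N(y)a_N(y)^\top-c_\eps(y)\big|\le\eps^3,\qquad y\in\R^d.
\]
Then
\[
\sup_{x\in\R^d}\cD(\mathbb Q^N_x,\bP_x)\le C\big(\eps+\omega_N(\eps)\big)^\alpha.
\]
\end{theo}

We first bound the moduli of continuity. For a path $Z$ let $\Delta_\theta(Z)$ be the supremum of $|Z_t-Z_s|$ over $s,t\in[0,2]$ with $|t-s|\le\theta$.

\begin{lemma}\label{modulus}
In the setting of Theorem~\ref{main}, let $\omega_N(\eps)\le1$ and $\theta\in[1/N,2]$. Then
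\[
\bE_x[\Delta_\theta(M)]\le C\theta^{1/4},\qquad\bE[\Delta_\theta(Y^N_{N\cdot})]\le C(\theta^{1/4}+\eps^{1/2}).
\]
\end{lemma}

\begin{proof}
Write $X_k=X_k'+X_k''$, where $X_k'$ is $X_k1_{\{|X_k|\le\eps\sqrt N\}}$ minus its mean. Then $Y^N-x=Y'+Y''$, where $Y'$ and $Y''$ are the martingales with increments $a_N(Y^N_k)X'_{k+1}$ and $a_N(Y^N_k)X''_{k+1}$. Since $|a_N|\le C/\sqrt N$, Doob's inequality gives
\[
\bE\max_{k\le2N}|Y_k''|^2\le C\int_{\{|z|>\eps\sqrt N\}}|z|^2\mu(dz)\le C\eps^2.
\]
The increments of $Y'$ are bounded by $C\eps$, and their conditional second moments are at most $C/N$. With $j=\lceil\theta N\rceil$, the Burkholder--Rosenthal inequality gives
$\bE\max_{k\le j}|Y'_{i+k}-Y'_i|^4\le C(\theta^2+\theta\eps^2)$ for every $i$. Summing over at most $C/\theta$ blocks of length $j$, we get $\bE[\Delta_\theta(Y'_{N\cdot})^4]\le C(\theta+\eps^2)$. This proves the second bound. The first follows from the same decomposition into blocks and the Burkholder--Davis--Gundy inequality.
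\end{proof}

As in \cite{AKU17}, we compare the two processes along random times that obey a law of large numbers. In place of embedding times we use independent exponential and geometric clocks.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma=\eps+\omega_N(\eps)$. We may assume $\sigma\le1$. Put
\[
\lambda=\sigma^{-\alpha_0\beta/12},\qquad\zeta=\sigma^{\alpha_0/4}.
\]
Since $\int_{\{|z|\ge1\}}|z|^2\mu(dz)\ge d-1\ge1$, we have $\sigma\ge N^{-1/4}$. Thus $1\le\lambda\le1/\sigma\le N$ and $\eps\sqrt\lambda\le\sigma^{1/2}$.

\emph{Step 1: one random step.} Let $\Pi$ be the transition kernel of \eqref{walk} and let
\[
V=\sum_{k\ge0}\frac\lambda{N+\lambda}\Big(\frac N{N+\lambda}\Big)^k\Pi^k=\Big(I-\frac N\lambda(\Pi-I)\Big)^{-1}.
\]
Let $f\in\mathrm{BL}$ and $u=U^\eps_\lambda f$, so that $f=u-\frac1{2\lambda}c_\eps:\nabla^2u$. By scaling, $u$ satisfies \eqref{schauder}. Taylor's formula and the assumption on $a_N$ give
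\[
\Big\|N(\Pi u-u)-\frac12c_\eps:\nabla^2u\Big\|_\infty\le C\big(\eps+\omega_N(\eps)\big)=C\sigma.
\]
Since $u=V(u-\frac N\lambda(\Pi u-u))$, it follows that $\|Vf-u\|_\infty\le C\sigma$. By Theorem~\ref{resolvent},
\begin{equation}\label{onestep}
\|Vf-U_\lambda f\|_\infty\le C\sigma^{\alpha_0/2}=C\zeta^2,\qquad f\in\mathrm{BL}.
\end{equation}

\emph{Step 2: coupling of the sampled chains.} Consider the metric $\ell(y,y')=1\wedge(|y-y'|/\zeta)$ on $\R^d$. Let $f$ be $1$-Lipschitz for $\ell$. After subtracting a constant we have $|f|\le1$ and $\zeta f\in\mathrm{BL}$. For $|y-y'|<\zeta$, \eqref{holder} and \eqref{onestep} give
\[
|U_\lambda f(y)-Vf(y')|\le C(\sqrt\lambda\,\zeta)^\beta+C\zeta\le C\sqrt\lambda\,\zeta^\beta.
\]
By Kantorovich duality, an $\ell$-optimal coupling $(\xi,\xi')$ of $U_\lambda(y,\cdot)$ and $V(y',\cdot)$ therefore satisfies $\bP(|\xi-\xi'|\ge\zeta)\le C\sqrt\lambda\,\zeta^\beta$. Optimal couplings can be chosen measurably in $(y,y')$ \cite[Corollary~5.22]{Vil}. Iterating them, we obtain Markov chains $(\xi_k)$ and $(\xi_k')$ that start in $x$, have kernels $U_\lambda$ and $V$, and satisfy
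\[
\bP\Big(\max_{k\le\lambda}|\xi_k-\xi_k'|\ge\zeta\Big)\le C\lambda^{3/2}\zeta^\beta=C\sigma^{\alpha_0\beta/8}.
\]

\emph{Step 3: coupling of the paths.} Let $S_k$ be the partial sums of i.i.d.\ exponential variables with mean $1/\lambda$, independent of $M$. Let $NT_k$ be the partial sums of i.i.d.\ geometric variables on $\{0,1,\ldots\}$ with mean $N/\lambda$, independent of $Y^N$. Then $(M_{S_k})$ has the law of $(\xi_k)$, and $(Y^N_{NT_k})$ has the law of $(\xi'_k)$. Using regular conditional distributions, we can realize $(M,S)$ and $(Y^N,T)$ on one space with $M_{S_k}=\xi_k$ and $Y^N_{NT_k}=\xi_k'$ for all $k$.

The increments of $S$ and $T$ have mean $1/\lambda$ and variance at most $2/\lambda^2$. By Kolmogorov's inequality, outside an event of probability at most $4\lambda^{-1/2}$, both $S_k$ and $T_k$ are within $\lambda^{-1/4}$ of $k/\lambda$ for all $k\le\lambda$. In that case, taking $k=\lfloor\lambda t\rfloor$ for $t\in[0,1]$ and $\theta=2\lambda^{-1/4}$, we get
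\[
\|M-Y^N_{N\cdot}\|\le\Delta_\theta(M)+\max_{k\le\lambda}|\xi_k-\xi'_k|+\Delta_\theta(Y^N_{N\cdot}).
\]
With Lemma~\ref{modulus} we arrive at
\[
\cD(\mathbb Q^N_x,\bP_x)\le C\big(\lambda^{-1/16}+\eps^{1/2}+\zeta+\sigma^{\alpha_0\beta/8}\big).
\]
Each term is bounded by a positive power of $\sigma$.
\end{proof}

\begin{corollary}\label{flt}
Let $(\bP_x)$ be a Markov solution for $c$ and let $a_N=(c_{\eps_N}/N)^{1/2}$.

(i) There is a sequence $\eps_N\to0$, depending only on $\mu$, such that $\mathbb Q^N_x$ converges weakly to $\bP_x$ for every $x$.

(ii) Suppose that $\int|z|^p\mu(dz)<\infty$ for some $p\in(2,\frac52]$, and let $\eps_N=N^{-(p-2)/(2p+2)}$. Then
\[
\sup_{x\in\R^d}\cW_2(\mathbb Q^N_x,\bP_x)\le C'N^{-\alpha'},
\]
where $\alpha'>0$ depends only on $d,\Lambda,p$, and $C'$ depends in addition on $\int|z|^p\mu(dz)$.
\end{corollary}

\begin{proof}
(i) Let $\eps_N\to0$ so slowly that $\omega_N(\eps_N)\to0$. Theorem~\ref{main} gives convergence on $[0,1]$. Brownian scaling, which replaces $(N,\eps)$ by $(NT,\eps/\sqrt T)$, gives it on $[0,T]$ for every $T\in\N$.

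(ii) Since $(1\wedge s)^{1/2}\le s^{p-2}$, we have $\omega_N(\eps_N)\le\eps_N\int|z|^p\mu(dz)$. Take a $\cD$-optimal coupling and let $Z=\|M-Y^N_{N\cdot}\|$. Then
\[
\bE[Z^2]\le\bE[1\wedge Z]+\bE[Z^p]^{2/p}\,\bE[1\wedge Z]^{1-2/p}.
\]
By the Burkholder--Davis--Gundy inequality, $\bE[Z^p]$ is bounded uniformly in $N$ and $x$. The claim follows from Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{good}
For every Markov solution and $\eps\le1$ we have $\sup_x\cD(\bP^\eps_x,\bP_x)\le C\eps^\alpha$.
\end{corollary}

\begin{proof}
Fix $\eps$, let $\mu$ be Gaussian and let $a_N=(c_\eps/N)^{1/2}$. Then $Y^N$ is the Euler scheme for an SDE with a Lipschitz coefficient, so $\mathbb Q^N_x\to\bP^\eps_x$. Let $N\to\infty$ in Theorem~\ref{main}.
\end{proof}

%==========
\section{Classification of Markov solutions}\label{sec class}

Let $\mathcal M(c)$ be the convex set of all Radon measures $m\ge0$ that solve \eqref{adj} and satisfy $m(B_1)=1$.

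\begin{theo}\label{bijection}
The map that assigns to a Markov solution for $c$ its speed measure is a bijection onto $\mathcal M(c)$. In particular, \eqref{sde} is unique in law for every starting point if and only if $\mathcal M(c)$ has exactly one element.
\end{theo}

We prepare the proof with two lemmas.

\begin{lemma}\label{smooth inv}
Let $m\in\mathcal M(c)$. Then $m$ is equivalent to Lebesgue measure, and $c_\eps\to c$ almost everywhere as $\eps\to0$. Moreover, $m_\eps$ is invariant for $(P^\eps_t)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{app ainf} to $m_\eps$ and let $\eps\to0$, using open sets in the upper bound and compact sets in the lower bound. This shows the equivalence. Lebesgue's differentiation theorem then gives $c_\eps\to c$ a.e.

Let $\varphi\in C_c^\infty(\R^d)$, and let $\chi_R$ be a standard cutoff function for $B_R\subset B_{2R}$. Then
\[
\frac d{dt}\int\chi_R\,P^\eps_t\varphi\;m_\eps\,dx=\frac12\int P^\eps_t\varphi\,\sum_{i,j}\partial_i\partial_j\big(\chi_R(c_\eps)_{ij}m_\eps\big)\,dx.
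\]
The sum vanishes on $B_R$ by \eqref{adj}. By Lemma~\ref{doubling} it grows at most polynomially, uniformly in $R\ge1$. In view of \eqref{tail}, the right-hand side tends to zero as $R\to\infty$, locally uniformly in $t$. This proves invariance.
\end{proof}

\begin{lemma}\label{cauchy}
For $k\in\N$ let $(\bP^{(k)}_x)$ be a Markov solution for a coefficient $c^{(k)}\colon\R^d\to\cS_\Lambda$, with an invariant measure $m^{(k)}\ne0$. Suppose that $m^{(k)}\to m$ and $c^{(k)}m^{(k)}\to cm$ vaguely, where $m\in\mathcal M(c)$. Define $\bP^\eps_x$ from $(c,m)$. Then, for every $x$, the weak limits $\lim_{k\to\infty}\bP^{(k)}_x$ and $\lim_{\eps\to0}\bP^\eps_x$ exist and coincide.
\end{lemma}

\begin{proof}
For fixed $\eps$, the averaged coefficients $c^{(k)}_\eps$ are uniformly Lipschitz and converge to $c_\eps$ locally uniformly. So the corresponding diffusions converge in law to $\bP^\eps_x$. Corollary~\ref{good}, applied to each $(\bP^{(k)}_x)$, gives
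\[
\limsup_{k\to\infty}\cD(\bP^{(k)}_x,\bP^\eps_x)\le C\eps^\alpha.
\]
Thus $(\bP^{(k)}_x)_k$ is a Cauchy sequence for $\cD$, and its limit is within $C\eps^\alpha$ of $\bP^\eps_x$. By Brownian scaling, the same argument works on every interval $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bijection}]
The laws $\bP^\eps_x$ depend only on $c$ and $m$. So the map is injective by Corollary~\ref{good}.

Let $m\in\mathcal M(c)$. By Lemma~\ref{smooth inv} we may apply Lemma~\ref{cauchy} to the pairs $(c_{1/k},m_{1/k})$. Hence $\bP_x=\lim_{\eps\to0}\bP^\eps_x$ exists for every $x$. By Proposition~\ref{app stab} it is the law of a solution of \eqref{sde}. For bounded continuous $f$ and $t>0$, the functions $P^\eps_tf$ are uniformly H\"older continuous. They therefore converge locally uniformly to $P_tf(x):=\bE_x[f(M_t)]$. Together with \eqref{tail}, this allows us to pass to the limit in the formula for the finite-dimensional distributions of $\bP^\eps_x$. So $(\bP_x)$ is a Markov family whose semigroup preserves bounded continuous functions, and hence it is strong Markov. Finally, by \eqref{tail} and Lemma~\ref{doubling} we can let $\eps\to0$ in $\int P^\eps_t\varphi\,dm_\eps=\int\varphi\,dm_\eps$ for $\varphi\in C_c(\R^d)$. Thus $m$ is invariant, and the map is surjective.

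Uniqueness in law clearly implies that there is only one Markov solution. Conversely, if uniqueness in law fails for some starting point, then Krylov's selection procedure yields two different Markov solutions; see \cite{Kr73} and \cite[Section~12.2]{SV}. (The continuity of the coefficients in \cite{SV} serves to ensure that solutions exist and that weak limits of solutions are solutions. Here Proposition~\ref{app stab} gives both.)
\end{proof}

\begin{theo}\label{stone}
Let $(\bP^{(k)}_x)$ and $(\bP_x)$ be Markov solutions for $\cS_\Lambda$-valued coefficients $c^{(k)}$ and $c$, with speed measures $m^{(k)}$ and $m$. Then $\bP^{(k)}_x\to\bP_x$ weakly for every $x$ if and only if
\[
m^{(k)}\to m\quad\text{and}\quad c^{(k)}m^{(k)}\to c\,m\quad\text{vaguely.}
\]
\end{theo}

\begin{proof}
The condition is sufficient by Lemma~\ref{cauchy} and Corollary~\ref{good}. Conversely, suppose that the laws converge. By Lemma~\ref{doubling}, every subsequence has a further subsequence along which $m^{(k)}\to m'$ and $c^{(k)}m^{(k)}\to c'm'$ vaguely, for some $m'\ne0$ and some Borel function $c'\colon\R^d\to\cS_\Lambda$. The pair $(c',m')$ solves \eqref{adj}. By Lemma~\ref{smooth inv}, $m'$ does not charge $\partial B_1$, so $m'\in\mathcal M(c')$. Theorem~\ref{bijection} provides a Markov solution for $c'$ with speed measure $m'$. By sufficiency it equals $(\bP_x)$, and therefore $m'=m$. Comparing quadratic variations, we see that $M$ spends no time in $\{c\ne c'\}$. Since $m$ is invariant, $c=c'$ holds $m$-a.e.
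\end{proof}

\subsection*{Examples}

\begin{ex}[Isotropic media]
Let $\eta=sI$, where $s$ is a Borel function bounded away from $0$ and $\infty$. Equation \eqref{adj} says that $s^2m$ is harmonic. By Liouville's theorem, $m$ is a multiple of $s^{-2}(y)\,dy$. The scale factor is
\[
a_N=\big(N\,\rho_{\eps_N}*s^{-2}\big)^{-1/2}I.
\]
As in dimension one, it is determined by a local harmonic mean of $s^2$.
\end{ex}

\begin{ex}[Layered media]
Suppose that $c(y)$ depends only on $y_1$. Then $dy/c_{11}(y_1)$ solves \eqref{adj}. Uniqueness in law holds: the first coordinate is a one-dimensional diffusion, and given its path the other coordinates are Gaussian. Hence
\[
c_\eps=\frac{\rho_\eps*(c/c_{11})}{\rho_\eps*(1/c_{11})}.
\]
The bound in Corollary~\ref{flt} is uniform in the number and the thickness of the layers.
\end{ex}

\begin{ex}[SDEs without uniqueness in law]
Let $d\ge3$ and let $c$ be a coefficient for which uniqueness in law fails, as in \cite{Nad}. By Theorem~\ref{bijection} the convex set $\mathcal M(c)$ has more than one element, so there is a continuum of Markov solutions. Each of them is the limit of its own sequence of scaled random walks. By Lemma~\ref{smooth inv}, all these sequences satisfy $Na_Na_N^\top\to c$ almost everywhere. It is the weight $m$ in \eqref{intro sf} that selects the limit.
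\end{ex}

%==========
\appendix
\section{Appendix}

We collect the quoted results in the form in which they are used above. The exponent $\kappa\in(0,1)$ and the constants in the first two statements depend only on $d$ and $\Lambda$. We write $|E|$ for the Lebesgue measure of $E$.

\begin{propo}\label{app reg}
Let $b\colon\R^d\to\cS_\Lambda$ be smooth, and let $w\in C^2(\bar B_3)$ satisfy $\osc_{B_3}w\le1$ and $|b:\nabla^2w|\le1$.

(i) \emph{(Krylov--Safonov; see \cite[Corollary~9.24]{GT}.)} For $x,y\in\bar B_2$ we have $|w(x)-w(y)|\le C|x-y|^\kappa$.

(ii) \emph{(Lin \cite{Lin}; see also \cite[Proposition~7.4]{CC}.)} For $t>0$ we have $|\{x\in B_1:|\nabla^2w(x)|>t\}|\le Ct^{-\kappa}$.
\end{propo}

\begin{propo}\label{app ainf}
Let $b\colon\R^d\to\cS_\Lambda$ and $n\colon\R^d\to(0,\infty)$ be smooth, and suppose that $(b,n)$ solves \eqref{adj}. For every ball $B$ and every Borel set $E\subset B$,
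\[
\frac1C\Big(\frac{|E|}{|B|}\Big)^{1/\kappa}\le\frac{n(E)}{n(B)}\le C\Big(\frac{|E|}{|B|}\Big)^\kappa.
\]
\end{propo}

Fabes and Stroock \cite{FS} prove that $n$ satisfies a reverse H\"older inequality with exponent $d/(d-1)$ on all balls. So $n$ is a Muckenhoupt $A_\infty$ weight, and the two bounds are standard properties of such weights \cite{CF}.

\begin{propo}[Gehring's lemma; see {\cite[Theorem~3.22]{BB}}]\label{app gehring}
Let $n$ be a doubling measure on $\R^d$, with means $(\cdot)_B$. Suppose that $0\le h\in L^2_{\mathrm{loc}}(n)$ satisfies $(h^2)^{1/2}_{B_r(x)}\le A\,(h)_{B_{12r}(x)}$ for all $x$ and $r$. Then there are $q>2$ and $A'$, depending only on $d$, $A$ and the doubling constant, such that $(h^q)^{1/q}_{B_r(x)}\le A'(h^2)^{1/2}_{B_{12r}(x)}$ for all $x$ and $r$.
\end{propo}

The factor $12$ plays no role here, since covering by smaller balls reduces it to any number larger than one.

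\begin{propo}\label{app stab}
Let $c^{(k)},c\colon\R^d\to\cS_\Lambda$ be Borel functions with $c^{(k)}\to c$ a.e., and let $x_k\to x$. Suppose that under $\bP^{(k)}$ the coordinate process is a martingale with $M_0=x_k$ and $\langle M\rangle_t=\int_0^tc^{(k)}(M_s)\,ds$. Then $(\bP^{(k)})$ is tight, and under every limit point $M$ is a martingale with $M_0=x$ and $\langle M\rangle_t=\int_0^tc(M_s)\,ds$.
\end{propo}

This is the standard consequence of Krylov's estimate $\bE\int_0^Tf(M_s)\,ds\le C_T\|f\|_{L^d}$; see \cite[Chapter~2]{Kr80}.

\end{document}
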